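\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\newtheorem*{standing}{Standing Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Isom}{Isom}

\title{Product splittings of CAT(0) spaces from horoballs and flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ricks proved that a proper CAT(0) space with finite-dimensional Tits boundary splits as a product if a geometrically dense group of isometries preserves a nonempty subset of the boundary of circumradius at most $\pi/2$. For geometric actions he gave further criteria, among them the existence of a proper nonempty closed invariant $\pi$-convex set. We give short, direct proofs of these theorems, using only textbook facts and Kleiner's dimension theory.
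\end{abstract}

\maketitle

\section{Introduction}

The boundary of a product of two unbounded CAT(0) spaces is a spherical join. Each factor of this join is closed, is $\pi$-convex, and lies within $\pi/2$ of every point of the other factor. When a space has many isometries, one may hope that a single invariant set with such features already forces a product structure.

Line factors were understood first. For a \emph{geometric} action, meaning a properly discontinuous cocompact action by isometries, a fixed point at infinity makes the boundary a suspension \cite{ps,ruane,swenson}. Bennett, Mooney and Spatzier \cite{bms} obtained more general joins from closed $\pi$-convex sets that contain all antipodes of their points. Ricks \cite{ricks} showed that invariance can replace the condition on antipodes. Our purpose is to give simpler proofs of his three main results.

A group acts \emph{minimally} on $X$ if $X$ is its only nonempty invariant closed convex set, and it is \emph{geometrically dense} if in addition it fixes no point of $\bd X$. The space $X$ is \emph{minimal} if $\Isom(X)$ acts minimally. A subset is \emph{quasi-dense} if it is at finite Hausdorff distance from $X$. A product is \emph{nontrivial} if both factors are unbounded.

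\begin{maintheorem}[Ricks]\label{A}
Suppose that $X$ is a proper \textup{CAT(0)} space, $\dim\bd X<\infty$, and $G\le\Isom(X)$ is geometrically dense. If $G$ preserves a nonempty set $A\subseteq\bd X$ of circumradius at most $\pi/2$, then $X$ is a nontrivial product.
\end{maintheorem}

\begin{maincorollary}[Ricks]\label{B}
Suppose that $G\le\Isom(X)$ is cocompact on the proper \textup{CAT(0)} space $X$ and fixes no point of $\bd X$. If $G$ preserves a nonempty subset of $\bd X$ of circumradius at most $\pi/2$, then some quasi-dense closed convex subset of $X$ is a nontrivial product.
\end{maincorollary}

Call a set \emph{virtually invariant} if a subgroup of finite index preserves it. A \emph{round sphere} in $\bd X$ is an isometric copy of the unit sphere of dimension $\dim\bd X$.

\begin{maintheorem}[Ricks]\label{C}
For a geometric action of $\G$ on a proper \textup{CAT(0)} space $X$ with $|\bd X|\ge3$, these conditions are equivalent.
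\begin{enumerate}
\item\label{c1} Some nonempty, closed, virtually invariant subset of $\bd X$ meets every round sphere inside a proper subsphere.
\item\label{c2} Some nonempty, virtually invariant subset of $\bd X$ has circumradius at most $\pi/2$.
\item\label{c3} Some nonempty, closed, virtually invariant set $A\ne\bd X$ is $\pi$-convex.
\item\label{c4} $\bd X$ is the spherical join of two nonempty subsets.
\item\label{c5} Some quasi-dense closed convex subset of $X$ is a nontrivial product.
\end{enumerate}
When $X$ is minimal, in particular when it is geodesically complete, one may add:
\begin{enumerate}
\setcounter{enumi}{5}
\item\label{c6} $X$ is a nontrivial product.
\end{enumerate}
\end{maintheorem}

In \cite{ricks}, Theorem~\ref{A} is deduced from a splitting theorem of Caprace and Monod \cite[Proposition~3.6]{cm} and the circumcenter theorem of Balser and Lytchak \cite[Proposition~1.4]{bl}. Theorem~\ref{C} also uses the Stone--\v{C}ech compactification of $\G$, the folding theorem \cite{gs}, $\pi$-convergence \cite{ps}, and the metric de Rham theorem \cite{fl}. We assume none of these results. We quote only facts from \cite{bh}, Bieberbach's theorem, and Theorem~\ref{kleiner} below, which is due to Kleiner.

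Two observations shorten the argument. For Theorem~\ref{A}, the horoballs centered at the points of $A$ and at the circumcenters of $A$ have compact intersection. This yields minimal convex sets, and a one-line estimate shows that they are the slices of a product (Proposition~\ref{leaves}). For Theorem~\ref{C}, we choose a top-dimensional flat whose boundary $K$ contains as much of $A$ as possible. Seen from any point of $K$, the sets $A$ and $A\cap K$ then have the same distances (Proposition~\ref{flat}). This reduces \eqref{c1} and \eqref{c3} to linear algebra, with no need for folding or for the Centers Lemma of \cite{ricks}.

Several ideas are borrowed. Realizing the circumcenters as the boundary of an intersection of horoballs comes from \cite{ricks}. Splitting a space along parallel minimal convex sets is the method of Leeb \cite{leeb} and Caprace--Monod \cite{cm}; we change the existence proof and replace their holonomy argument. Taking limits of translated flats is a standard device, used for instance in \cite{gs}. The auxiliary lemmas are known, and are credited where we prove them.

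\section{Centers and Horoballs}

Throughout, $X$ is a proper CAT(0) space with base point $o$.

\begin{convention}
As in \cite{ricks}, topological terms for $\bd X$ refer to the cone topology, and metric terms to the angle metric $\angle$. All CAT(1) spaces are complete, with distances truncated at $\pi$. Points at distance $\pi$ are \emph{antipodes}. A set is \emph{$\pi$-convex} if it contains the geodesic between any two of its points that are not antipodes.
\end{convention}

We use the following facts from \cite[II.8, II.9]{bh}. The space $\bd X$ is compact and CAT(1), and $\angle$ is lower semicontinuous. A closed convex set $Y\subseteq X$ contains every ray from one of its points to a point of $\bd Y$, and it is compact if and only if $\bd Y=\emptyset$.

Let $\rho_\xi$ be the ray from $o$ to $\xi\in\bd X$, and let $b_\xi$ be its Busemann function, so that $b_\xi(o)=0$. It is convex and $1$-Lipschitz, and $b_\xi(x)$ is continuous in $(\xi,x)$. The description of $\angle$ by comparison angles \cite[II.9.8]{bh} gives
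\begin{equation}\label{slope}
\frac{b_\xi(\rho_\eta(t))}{t}\nearrow-\cos\angle(\xi,\eta)\qquad(t\to\infty).
\end{equation}

\begin{definition}
For $S\subseteq\bd X$, possibly empty, put
\begin{align*}
S^*&=\{\xi\in\bd X : \angle(\xi,s)\le\pi/2\text{ for all }s\in S\},\\
H(S)&=\{x\in X : b_s(x)\le0\text{ for all }s\in S\}.
\end{align*}
\end{definition}

The set $S^*$ is closed and $\pi$-convex. By compactness, it is nonempty exactly when the circumradius $\inf_{\xi}\sup_{s\in S}\angle(\xi,s)$ is at most $\pi/2$. The set $H(S)$ is closed and convex and contains $o$, and \eqref{slope} shows that $\bd H(S)=S^*$.

\section{Antipodes}

Dimension means geometric dimension. Thus discrete spaces have dimension $0$, and for $m\ge1$ a space has dimension at most $m$ when all its links (completed spaces of directions) have dimension at most $m-1$.

\begin{theorem}[{Kleiner \cite[Theorems~B and~C]{kleiner}}]\label{kleiner}
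\leavevmode
\begin{enumerate}
\item[(a)] In a \textup{CAT(1)} space of finite dimension $m\ge1$, some link contains an isometric copy of $S^{m-1}$.
\item[(b)] If $\Isom(X)$ is cocompact and $\bd X\neq\emptyset$, then $\dim\bd X<\infty$, and $X$ contains a flat of dimension $\dim\bd X+1$.
\end{enumerate}
\end{theorem}

The next lemma and its proof are from \cite[Lemma~3.1]{bl}.

\begin{lemma}\label{antipode}
Let $\Sigma$ be a \textup{CAT(1)} space of dimension at most $m$, and let $K\subseteq\Sigma$ be isometric to $S^m$. Given $\xi\in\Sigma$ and $x\in K$, there is an antipode $u\in K$ of $\xi$ with $d(\xi,x)+d(x,u)=\pi$.
\end{lemma}

\begin{proof}
This is clear if $d(\xi,x)$ is $0$ or $\pi$, as it must be when $m=0$. Otherwise, by induction on $m$ applied to the link of $x$, the direction of $[x,\xi]$ has an antipode tangent to $K$. So $[\xi,x]$ continues inside $K$ to a local geodesic of length $\pi$. This is a geodesic \cite[II.1.4]{bh}, and we let $u$ be its endpoint.
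\end{proof}

The following fact is due to Fujiwara, Nagano and Shioya \cite[Theorem~1.7]{fns}. We follow the proof in \cite{bl}, with a finite net in place of an ultraproduct.

\begin{lemma}\label{jung}
The isometry group of a nonempty finite-dimensional \textup{CAT(1)} space $D$ of diameter at most $\pi/2$ has a fixed point.
\end{lemma}

\begin{proof}
We may assume that $D$ is not a point, so $m=\dim D\ge1$. Choose $x\in D$ whose link contains a copy of $S^{m-1}$. Choose finitely many points $y_i\ne x$ whose directions come within $\pi/4$ of every point of this sphere, and put $r_i=d(x,y_i)$.

Let $y\in D$ with $r=d(x,y)>0$. By Lemma~\ref{antipode}, $\angle_x(y,y_i)\ge3\pi/4$ for some $i$. Comparison with $S^2$ gives
\[0\le\cos d(y,y_i)\le\cos r-\tfrac1{\sqrt2}\sin r\sin r_i .\]
Hence $\cot r\ge\frac1{\sqrt2}\min_i\sin r_i>0$. So $D$ has radius less than $\pi/2$, and therefore has a unique circumcenter \cite[II.2.7]{bh}.
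\end{proof}

\section{Minimal Convex Sets}

\begin{definition}
Let $C\subseteq\bd X$. A nonempty closed convex set $Y\subseteq X$ is \emph{admissible} for $C$ if $C\subseteq\bd Y$. A minimal admissible set is a \emph{leaf}.
\end{definition}

\begin{proposition}\label{leaves}
Let $A\subseteq\bd X$ and $C=A^*$, and suppose that $C\cap C^*=\emptyset$. Then $C$ has a leaf $Z$ with $\bd Z=C$. The union $M$ of all leaves is closed and convex, and it splits as $M=Z\times W$, the leaves being the slices $Z\times\{w\}$.
\end{proposition}

\begin{proof}
\emph{A leaf exists.} The set $H(A)$ has boundary $C$, so it is admissible. The set $H(A)\cap H(C)$ has boundary $C\cap C^*=\emptyset$, so it is compact. Every admissible $Y\subseteq H(A)$ meets this compact set. Indeed, the projection $y$ of $o$ to $Y$ is at least as close as $o$ to every point of $Y$, so $b_c(y)\le b_c(o)=0$ for all $c\in C$. A chain of admissible subsets of $H(A)$ therefore has a common point, and the rays from that point to $C$ show that its intersection is admissible. Zorn's lemma gives a leaf $Z\subseteq H(A)$, and $\bd Z=C$.

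\emph{Leaves are parallel.} Let $Z_1,Z_2$ be leaves. Along any ray to a point of $C$, the convex function $d(\cdot,Z_2)$ is bounded, hence nonincreasing. Its nonempty sublevel sets in $Z_1$ are thus admissible, so it is constant on $Z_1$, say equal to $\delta$. The same holds with $Z_1$ and $Z_2$ exchanged. By the Sandwich Lemma \cite[II.2.12(2)]{bh}, the convex hull of $Z_1\cup Z_2$ is $Z_1\times[0,\delta]$, with $Z_1$ and $Z_2$ as its end slices. All slices are leaves, since moving a closed convex set from one slice to another does not change its boundary.

Consequently $M$ is convex, distinct leaves are disjoint, and $\delta$ defines a metric on the set $W$ of leaves. Moreover, the projection $x\mapsto x'$ from $Z_1$ to $Z_2$ is a surjective isometry, and
\begin{equation}\label{pyth}
d(x,y)^2=\delta^2+d(x',y)^2\qquad(x\in Z_1,\ y\in Z_2).
\end{equation}

\emph{The union is a product.} Let $p\colon X\to Z$ be the projection. Sending $x$ to the pair consisting of $p(x)$ and the leaf through $x$ is a bijection $M\to Z\times W$. By \eqref{pyth}, it is an isometry provided that always $p(x')=p(x)$.

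Let $x_t$, $0\le t\le\delta$, be the segment from $x$ to $x'$. In the leaf through $x_t$, let $z_t$ be the point with $p(z_t)=p(x)$. Put $h(t)=d(p(x_t),p(x))^2=d(x_t,z_t)^2$. Since $p$ is $1$-Lipschitz, \eqref{pyth} gives
\[h(s)=d(p(x_s),p(z_t))^2\le d(x_s,z_t)^2=(s-t)^2+h(t)\]
for all $s,t$. So $h$ has derivative zero, and $h(\delta)=h(0)=0$, as required.

Finally, the closure of $M$ is the product of $Z$ with the completion of $W$. Its slices are again leaves, so $M$ is closed.
\end{proof}

The case $A=\emptyset$ recovers the canonical boundary-minimal subspace of \cite{cm}.

\begin{corollary}\label{core}
Suppose that $\Isom(X)$ is cocompact and $\bd X\ne\emptyset$. Then $C=\bd X$ has an $\Isom(X)$-invariant leaf $X_0$. It is quasi-dense, and every cocompact group of isometries of $X$ acts minimally on it. If $X$ is minimal or geodesically complete, then $X_0=X$.
\end{corollary}

\begin{proof}
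By Theorem~\ref{kleiner}(b) and Lemma~\ref{antipode}, every point of $\bd X$ has an antipode, so $C^*=\emptyset$. Apply Proposition~\ref{leaves} with $A=\emptyset$. The factor $W$ is bounded because $\bd Z=\bd X$. The group $\Isom(X)$ acts isometrically on $W$, and we let $X_0$ be the leaf at its circumcenter.

A nonempty closed convex set preserved by a cocompact group is quasi-dense, hence admissible. So $X_0$ is quasi-dense and has no proper subset of this kind. If $X$ is minimal, then $X_0=X$ by invariance. If $X$ is geodesically complete, then the bounded convex function $d(\cdot,X_0)$ is constant, so again $X_0=X$.
\end{proof}

\section{Proof of Theorem~\ref{A} and Corollary~\ref{B}}

\begin{theorem}[Theorem~\ref{A}]\label{A2}
Suppose that $\dim\bd X<\infty$ and that $G\le\Isom(X)$ is geometrically dense. If $A\subseteq\bd X$ is nonempty and $G$-invariant, with circumradius at most $\pi/2$, then $X$ is a nontrivial product $Z\times W$ with $\bd Z=A^*$.
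\end{theorem}

\begin{proof}
The set $C=A^*$ is nonempty and invariant. The set $C\cap C^*$ is invariant, closed and $\pi$-convex, and has diameter at most $\pi/2$. Since $G$ fixes no point of $\bd X$, it is empty by Lemma~\ref{jung}. So Proposition~\ref{leaves} applies. As $G$ permutes the leaves, minimality gives $X=M=Z\times W$.

The factor $Z$ is unbounded because $C\ne\emptyset$. The nonempty set $A$ lies in $C^*$, hence outside $C=\bd Z$, so $W$ is unbounded too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
By Theorem~\ref{kleiner}(b) and Corollary~\ref{core}, Theorem~\ref{A2} applies to the action of $G$ on $X_0$.
\end{proof}

\section{Sliding Flats}

\begin{standing}
From now on $\bd X\ne\emptyset$, and a group $G$ acts on $X$ by isometries with $GB=X$ for some compact set $B$. We put $n=\dim\bd X+1$.
\end{standing}

The first lemma is the extreme case of $\pi$-convergence \cite{ps}.

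\begin{lemma}\label{attract}
Suppose that $g_k\in G$ satisfy $g_k^{-1}o\to\eta\in\bd X$ and $g_ko\to\xi\in\bd X$. Then $g_ka\to\xi$ for every antipode $a$ of $\eta$.
\end{lemma}

\begin{proof}
Put $t_k=d(o,g_ko)$. The segments $[o,g_k^{-1}o]$ converge to $\rho_\eta$, so convexity gives $\liminf b_a(g_k^{-1}o)/t_k\ge b_a(\rho_\eta(t))/t$ for every $t>0$. By \eqref{slope}, the right side tends to $1$ as $t\to\infty$. Therefore
\[b_{g_ka}(g_ko)/t_k=-b_a(g_k^{-1}o)/t_k\longrightarrow-1 .\]
Let $a'$ be a subsequential limit of $g_ka$. Convexity along the segments $[o,g_ko]$ now gives $b_{a'}(\rho_\xi(t))/t\le-1$ for every $t>0$. So $a'=\xi$ by \eqref{slope}.
\end{proof}

\begin{proposition}\label{flat}
For every closed $G$-invariant set $A\subseteq\bd X$ there is a round sphere $K$ such that
\[\{\angle(x,a):a\in A\}=\{\angle(x,a):a\in A\cap K\}\qquad\text{for all }x\in K.\]
\end{proposition}

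\begin{proof}
Consider the isometric embeddings $f\colon\R^n\to X$, which exist by Theorem~\ref{kleiner}(b). Each induces an isometry $f_\infty$ from $S^{n-1}$ onto a round sphere. Put $S(f)=f_\infty^{-1}(A)$, and note that $S(gf)=S(f)$ for $g\in G$. The embeddings with $f(0)\in B$ form a compact space, in which each condition $v\in S(f)$ is closed. By Zorn's lemma, there is thus an $f$ for which $S(f)$ is maximal under inclusion. Let $K=f_\infty(S^{n-1})$.

We claim that if $f_\infty(v)$ has an antipode $a\in A$, then $f_\infty(-v)\in A$. Choose $g_k\in G$ with $g_kf(kv)\in B$. Along a subsequence, the embeddings $f_k=g_kf(\,\cdot+kv)$ converge to some $f'$. Since $S(f_k)=S(f)$, we have $S(f')\supseteq S(f)$, and maximality gives equality. Now $g_k^{-1}o$ stays at bounded distance from $f(kv)$, and $g_ko$ stays at bounded distance from $g_kf(0)=f_k(-kv)$. Hence $g_k^{-1}o\to f_\infty(v)$ and $g_ko\to f'_\infty(-v)$. By Lemma~\ref{attract}, $g_ka\to f'_\infty(-v)$. So $-v\in S(f')=S(f)$, which proves the claim.

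Given $x\in K$ and $a\in A$, Lemma~\ref{antipode} provides an antipode $f_\infty(v)$ of $a$ with
\[\angle(x,a)=\pi-\angle(x,f_\infty(v))=\angle(x,f_\infty(-v)).\]
By the claim, $f_\infty(-v)\in A\cap K$.
\end{proof}

\begin{corollary}\label{hemisphere}
Let $A\subseteq\bd X$ be nonempty, closed and $G$-invariant. Suppose either that $A$ meets every round sphere inside a proper subsphere, or that $A$ is $\pi$-convex and $A\ne\bd X$. Then $A$ has circumradius at most $\pi/2$.
\end{corollary}

\begin{proof}
Take $K$ from Proposition~\ref{flat}. It suffices to show that $A\cap K$ lies in a closed hemisphere of $K$, since the center of that hemisphere then belongs to $A^*$. In the first case this is immediate.

In the second case we first show that $K\not\subseteq A$, as in \cite[Corollary~2.5]{bms}. Take $\xi\in\bd X\smallsetminus A$, and choose $g_k\in G$ such that $g_ko\to\xi$ and $g_k^{-1}o$ converges to some $\eta\in\bd X$. Let $a\in K$ be an antipode of $\eta$. Then $g_ka\to\xi$ by Lemma~\ref{attract}, so $a\notin A$. The cone over $A\cap K$ is thus a closed convex cone in $\R^n$ other than $\R^n$ itself, and so it lies in a linear half-space.
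\end{proof}

\section{Conclusion}

Two points remain: fixed points at infinity, and the virtual invariance of join factors. The argument for the first goes back to Ruane \cite{ruane} and Swenson \cite{swenson}.

\begin{lemma}\label{line}
If $\G$ acts geometrically and minimally on $X$ and fixes a point $\xi\in\bd X$, then $X$ splits as $\R\times W$.
\end{lemma}

\begin{proof}
Let $S$ be a finite generating set of $\G$ \cite[I.8.19]{bh}, and choose $\gamma_k\in\G$ such that the points $x_k=\gamma_k\rho_\xi(k)$ stay bounded. Each $s\in S$ has bounded displacement along $\rho_\xi$, so the elements $\gamma_ks\gamma_k^{-1}$ move $x_k$ a bounded distance. By proper discontinuity, along a subsequence they do not depend on $k$.

For $k,l$ in this subsequence, $z=\gamma_k^{-1}\gamma_l$ is central. It moves $\rho_\xi(l)$ as soon as $|k-l|>d(x_k,x_l)$. The displacement function of $z$ is convex and $\G$-invariant, hence constant by minimality. An isometry with constant positive displacement splits off a line \cite[II.6.15]{bh}.
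\end{proof}

The second point is a special case of the de Rham theorem of Foertsch and Lytchak \cite{fl}. Antipodes allow a direct proof.

\begin{lemma}\label{joins}
Suppose that $\bd X$ is a join of two nonempty sets and that each of its points has at least two antipodes. Then $\Isom(X)$ permutes the factors of some decomposition $\bd X=P_1*\dots*P_m$ into $m\ge2$ nonempty sets.
\end{lemma}

\begin{proof}
On the Euclidean cone $E$ over $\bd X$, put $\ip xy=|x||y|\cos\angle(x,y)$. A decomposition $\bd X=P*Q$ amounts to a splitting $E=E_P\times E_Q$, written $x=(x_P,x_Q)$, with $\ip xy=\ip{x_P}{y_P}+\ip{x_Q}{y_Q}$ \cite[I.5.13--15]{bh}. Call $y$ \emph{opposite} to $x$ if the nonnegative quantity $|x|^2+|y|^2+2\ip xy$ vanishes. This holds if and only if it holds in both factors. The apex $0$ is opposite only to itself, so $E_P$ contains all opposites of its points. By hypothesis, every $x\ne0$ has at least two opposites.

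Let $\bd X=P'*Q'$ be a second decomposition. We claim that
\begin{equation}\label{refine}
P=(P\cap P')*(P\cap Q').
\end{equation}
Let $x\in E_P$, put $x'=x_{P'}$, and fix $z$ opposite to $x_{Q'}$. If $y$ is opposite to $x'$, then $(y,z)\in E_{P'}\times E_{Q'}$ is opposite to $x$, so it lies in $E_P$. Thus
\[\ip{y_Q}w+\ip zw=\ip{(y,z)}w=0\qquad\text{for all }w\in E_Q .\]
A point of $E_Q$ is determined by its products with all $w\in E_Q$, so $y_Q$ does not depend on $y$. But $y_Q$ can be any opposite of $x'_Q$. Hence $x'_Q=0$, that is, $x_{P'}\in E_P$. Likewise $x_{Q'}\in E_P$. Conversely, if $x_{P'}$ and $x_{Q'}$ lie in $E_P$, then $\ip xw=0$ for all $w\in E_Q$, so $x\in E_P$. This proves \eqref{refine}.

By Lemma~\ref{antipode}, each nonempty join factor meets a given round sphere. Distinct factors of a decomposition are orthogonal, so there are at most $n$ of them. Choose $\bd X=P_1*\dots*P_m$ with nonempty factors and $m$ maximal. By \eqref{refine} and maximality, each $P_i$ lies in a single factor of any other join decomposition. For $g\in\Isom(X)$, each $P_i$ thus lies in some $gP_j$, and by symmetry each $gP_j$ lies in some $P_l$. The factors are disjoint, so $g$ permutes them.
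\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Corollary~\ref{hemisphere}, applied to a subgroup of finite index, gives \eqref{c1}$\Rightarrow$\eqref{c2} and \eqref{c3}$\Rightarrow$\eqref{c2}. The implication \eqref{c6}$\Rightarrow$\eqref{c5} is trivial, and \eqref{c5}$\Rightarrow$\eqref{c4} is \cite[II.9.11]{bh}. Let $X_0$ be as in Corollary~\ref{core}.

\emph{Condition \eqref{c2} implies all the others.} Let $\G_0$ be a subgroup of finite index that preserves the set in \eqref{c2}. It acts geometrically and minimally on $X_0$.

If $\G_0$ fixes no point of $\bd X$, then Theorem~\ref{A2} gives a nontrivial splitting $X_0=Z\times W$. The set $\bd Z$ is proper, nonempty, closed, $\pi$-convex and $\G_0$-invariant. By Lemma~\ref{antipode}, every round sphere contains an antipode of a point of $\bd W$. This antipode lies in $\bd W$, so it is orthogonal to $\bd Z$. Thus $\bd Z$ satisfies \eqref{c1} and \eqref{c3}.

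If $\G_0$ fixes a point $\xi$, then $X_0=\R\times W$ by Lemma~\ref{line}, and $W$ is unbounded because $|\bd X|\ge3$. Round spheres then have positive dimension, so $\{\xi\}$ satisfies \eqref{c1} and \eqref{c3}.

In both cases $X_0$ is a nontrivial product. This gives \eqref{c5}, hence \eqref{c4}, and it gives \eqref{c6} when $X$ is minimal or geodesically complete.

\emph{Condition \eqref{c4} implies \eqref{c2}.} If every point has at least two antipodes, the factor $P_1$ of Lemma~\ref{joins} is virtually invariant and lies within $\pi/2$ of any point of $P_2$.

Otherwise some point has exactly one antipode, which lies in every round sphere by Lemma~\ref{antipode}. The intersection of all round spheres is then nonempty, closed, $\pi$-convex and $\G$-invariant. If it is not all of $\bd X$, then \eqref{c3} holds, and hence so does \eqref{c2}. If it is all of $\bd X$, then an $n$-flat is a leaf for $\bd X$, so $X_0$ is isometric to $\R^n$ by Proposition~\ref{leaves}. By Bieberbach's theorem, a subgroup of finite index in $\G$ acts on $X_0$ by translations. It fixes every point of $\bd X$, and \eqref{c2} follows.
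\end{proof}

Proper discontinuity was used only in Lemma~\ref{line} and for Bieberbach's theorem. In particular, by Corollary~\ref{hemisphere}, Corollary~\ref{B} remains true if its invariant set is replaced by a $G$-invariant set of the kind in \eqref{c1} or \eqref{c3}, whether or not $G$ is discrete.

\begin{thebibliography}{99}

\bibitem{bl} A.~Balser and A.~Lytchak, \emph{Centers of convex subsets of buildings}, Ann. Global Anal. Geom. \textbf{28} (2005), 201--209.

\bibitem{bms} H.~Bennett, C.~Mooney, and R.~Spatzier, \emph{Affine maps between CAT(0) spaces}, Geom. Dedicata \textbf{180} (2016), 1--16.

\bibitem{bh} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, 1999.

\bibitem{cm} P.-E. Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: structure theory}, J. Topol. \textbf{2} (2009), 661--700.

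\bibitem{fl} T.~Foertsch and A.~Lytchak, \emph{The de Rham decomposition theorem for metric spaces}, Geom. Funct. Anal. \textbf{18} (2008), 120--143.

\bibitem{fns} K.~Fujiwara, K.~Nagano, and T.~Shioya, \emph{Fixed point sets of parabolic isometries of CAT(0)-spaces}, Comment. Math. Helv. \textbf{81} (2006), 305--335.

\bibitem{gs} D.~P. Guralnik and E.~L. Swenson, \emph{A `transversal' for minimal invariant sets in the boundary of a CAT(0) group}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3069--3095.

\bibitem{kleiner} B.~Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. \textbf{231} (1999), 409--456.

\bibitem{leeb} B.~Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften, vol.~326, 2000.

\bibitem{ps} P.~Papasoglu and E.~Swenson, \emph{Boundaries and JSJ decompositions of CAT(0)-groups}, Geom. Funct. Anal. \textbf{19} (2009), 559--590.

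\bibitem{ricks} R.~Ricks, \emph{Boundary conditions detecting product splittings of CAT(0) spaces}, Groups Geom. Dyn. \textbf{14} (2020), 283--295; arXiv:1804.06374, under the title \emph{Detecting product splittings of CAT(0) spaces}.

\bibitem{ruane} K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata \textbf{84} (2001), 81--99.

\bibitem{swenson} E.~L. Swenson, \emph{A cut point theorem for CAT(0) groups}, J. Differential Geom. \textbf{53} (1999), 327--358.

\end{thebibliography}

\end{document}
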